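\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the factors of Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Eulerian polynomial of large index $n$ is irreducible up to a factor of degree $n^{o(1)}$, all of whose zeros are congruent to $-1$ modulo $2$. This proves the irreducibility conjecture for new explicit families of indices. The full conjecture remains open.
\end{abstract}

\section{Introduction}
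Let $n\geq 1$. In a classical memoir, Frobenius proved that the Eulerian polynomial $A_n$, defined by
\begin{equation}\label{eq:F}
F_n(x) := \sum_{j\geq 1} j^n x^j = \frac{x\,A_n(x)}{(1-x)^{n+1}},
\end{equation}
has $n-1$ simple negative zeros \cite{Fro10}. This can be seen from Rolle's theorem, since the rational function $F_n$ vanishes at $0$ and at $\infty$ and satisfies $F_{n+1}=xF_n'$. The position of these zeros on the real line is well understood; see \cite{Mel25} for their limiting distribution.

Much less is known about their arithmetic. For even $n$ one of the zeros is $-1$, and we write
\[
A_n^*(x) := \begin{cases} A_n(x) & n \text{ odd},\\ A_n(x)/(1+x) & n \text{ even}.\end{cases}
\]
It is conjectured that $A_n^*$ is irreducible over $\Q$ for all $n\geq 3$. The closest earlier work is Heidrich's study of the factorization of $A_n$ \cite{Hei84}. If $p$ is the largest prime not exceeding $n$, the Newton polygon at $p$ shows that $A_n$ has an irreducible factor of degree at least $p-1$. This settles the conjecture when $n$ or $n-1$ is prime. For general $n$, the bound for prime gaps in \cite{BHP01} leaves a cofactor of degree at most $n^{0.525}$. We know of no better bound in the literature.

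The main difficulty lies in the factors of small degree. To exclude them, one has to bound the indices $n$ for which $F_n(\alpha)=0$, where $\alpha$ is a given algebraic number. The sequence $F_n(\alpha)$ oscillates in sign and is periodic modulo almost every prime, so neither its real asymptotics nor its congruences readily give such a bound.

In this paper we obtain such a bound, unless $\alpha$ is congruent to $-1$ modulo $2$. We also remove the dependence on the size of prime gaps. Together, these two steps give the following description, which has no exceptional large indices.

\begin{thm}\label{thm:1}
Let $0<\varepsilon<\frac13$. For all $n\geq n_0(\varepsilon)$ we have $A_n=G_nH_n$ with monic $G_n,H_n\in\Z[x]$, where
\begin{enumerate}[\upshape (i)]
\item $G_n$ is irreducible over $\Q$;
\item $\deg H_n\leq \exp\bigl((\log n)^{2/3+\varepsilon}\bigr)$;
\item $\frac12(1+\alpha)$ is an algebraic integer for every zero $\alpha$ of $H_n$.
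\end{enumerate}
\end{thm}

The idea behind (iii) is to separate the odd and the even terms in \eqref{eq:F}:
\[
F_n(x) = \sum_{j \text{ odd}} j^nx^j + 2^nF_n(x^2).
\]
The first summand is an odd function of $x$. In a suitable $2$-adic region the second summand is exponentially small in $n$, so every zero $\alpha$ in this region has a partner extremely close to $-\alpha$. We show that ramification forces such a near-coincidence between two \emph{conjugates} of $\alpha$. It cannot be an exact coincidence, because all the conjugates are negative real numbers. Hence $\alpha$ has large degree.

\begin{thm}\label{thm:2}
Let $\alpha$ be an algebraic number of degree $d$ for which $\frac12(1+\alpha)$ is not an algebraic integer. If $A_n(\alpha)=0$, then
\[
n\leq 6d^2\log_2(2d).
\]
\end{thm}

The remaining zeros are $2$-adically close to $-1$. They are governed by the last binary digits of $n$, and a long run of ones near the end excludes a factor made of such zeros alone.

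\begin{thm}\label{thm:3}
Let $0<\varepsilon<\frac13$ and $n\geq n_1(\varepsilon)$. Suppose that $2^b$ divides $n+r$, for positive integers $b$ and $r$ with
\[
b>\max\bigl\{(\log n)^{2/3+\varepsilon},\ 2r\log_2(2r)\bigr\}.
\]
Then $A_n^*$ is irreducible over $\Q$. In particular, for every fixed $r\geq1$ and all large $a$, the conjecture holds for $n=2^a-r$, $n=10^a-r$ and $n=a!-r$.
\end{thm}

The conjecture predicts that two Eulerian polynomials have no common zero other than $-1$. Our last result confirms this for all but $m^{o(1)}$ of the zeros of $A_m$, with no restriction on the second index.

\begin{thm}\label{thm:4}
Let $m$ be sufficiently large and not a power of $2$. Then no zero of $G_m$ is a zero of $A_n$ for any $n\neq m$.
\end{thm}

\begin{remark}\mbox{}
\begin{enumerate}[\upshape (i)]
\item These results fall short of the conjecture, because we cannot exclude in general a small factor with property (iii) of Theorem~\ref{thm:1}. Zeros with this property do exist: $A_4^*=x^2+10x+1$ has the zeros $-5\pm2\sqrt6$.
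\item Several ingredients have well-known precedents. Deleting the terms with $p\mid j$ is the usual first step in the $p$-adic theory of polylogarithms \cite{Col82}. The Newton polygon in Lemma~\ref{lem:B} is of the same kind as that of the truncated exponential \cite{Col87}. Sums of $e^{2\pi i X/m}$ were used to study the prime factors of binomial coefficients in \cite{GR96}, in the same spirit as in Proposition~\ref{prop:medium}.
\end{enumerate}
\end{remark}

Section~\ref{sec:large} uses large primes to prove parts (i) and (ii) of Theorem~\ref{thm:1}. Section~\ref{sec:two} is devoted to the prime $2$ and completes the proofs of all four theorems.

\section{Factors modulo large primes}\label{sec:large}
\subsection{Preliminaries}
\paragraph{Eulerian polynomials}
The polynomial $A_n\in\Z[x]$ is monic and palindromic of degree $n-1$. Hence its zeros are algebraic units. Their sum is $-(2^n-n-1)$. Let $S(n,k)$ denote the Stirling numbers of the second kind. From $j^n=\sum_k k!\,S(n,k)\binom jk$ and
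\begin{equation}\label{eq:binom}
\sum_{j\geq0}\binom jk x^j=\frac{x^k}{(1-x)^{k+1}}
\end{equation}
one obtains
\begin{equation}\label{eq:frob}
A_n(x)=\sum_{k=1}^n k!\,S(n,k)\,x^{k-1}(1-x)^{n-k}.
\end{equation}
In particular, $A_n(1)=n!$.

By a \emph{factor} of $A_n$ we mean a non-constant monic divisor $g\in\Z[x]$, not necessarily irreducible. Its complex zeros $\alpha_1,\dots,\alpha_d$ are distinct and negative, so that
\begin{equation}\label{eq:g1}
g(1)=\prod_{i=1}^d\bigl(1+|\alpha_i|\bigr).
\end{equation}

\paragraph{Valuations}
For a prime $p$, let $v_p$ be the valuation on $\C_p$ with $v_p(p)=1$. The number $k!\,S(n,k)$ is the sum of the multinomial coefficients $n!/(n_1!\cdots n_k!)$ with $n_1+\dots+n_k=n$ and all $n_i\geq1$. Since $v_p(n_i!)\leq (n_i-1)/(p-1)$, we have
\begin{equation}\label{eq:stirling}
v_p\bigl(k!\,S(n,k)\bigr)\geq v_p(n!)-\frac{n-k}{p-1}.
\end{equation}
This bounds the size of a factor in terms of its degree alone.

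\begin{lem}\label{lem:height}
Let $g$ be a factor of $A_n$ of degree $d$. Then $v_p(g(1))\leq d/(p-1)$ for every prime $p$. Moreover,
\[
g(1)\leq (2d)^{2d}.
\]
\end{lem}
\begin{proof}
Let $\alpha\in\C_p$ be a zero of $A_n$, so that $v_p(\alpha)=0$. Suppose $v_p(1-\alpha)>1/(p-1)$. By \eqref{eq:stirling}, the term $k=n$ of \eqref{eq:frob} then has strictly smaller valuation at $x=\alpha$ than every other term, which is impossible. Summing $v_p(1-\alpha)\leq 1/(p-1)$ over the zeros of $g$ gives the first claim.

As $\lfloor d/(p-1)\rfloor\leq\lfloor 2d/p\rfloor\leq v_p((2d)!)$, the integer $g(1)$ divides $(2d)!$.
\end{proof}

\paragraph{Exponential sums}
Write $e(t)=e^{2\pi i t}$. We need one classical estimate.

\begin{lem}\label{lem:expsum}
There is an absolute constant $c>0$ such that, for $D\geq2$, $X\geq D^{3/2}$ and every interval $I\subset[D,2D]$,
\[
\sum_{m\in I}e(X/m)\ll D^{29/30}+D\exp\Bigl(-c\,\frac{(\log D)^3}{(\log X)^2}\Bigr).
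\]
\end{lem}
\begin{proof}
Put $Z=X/D$. The phase $f(t)=X/t$ satisfies $Z/2\leq t^j|f^{(j)}(t)|/j!\leq Z$ on $[D,2D]$ for all $j\geq1$. If $Z\leq D^4$, we apply van der Corput's bound $O(Z^{1/30}D^{5/6}+D/Z)$, which is the case $q=3$ of \cite[Theorem~2.9]{GK91}. If $Z>D^4$, we apply Vinogradov's bound $O\bigl(D\exp(-c(\log D)^3/(\log Z)^2)\bigr)$ from \cite[Theorem~8.25]{IK04}.
\end{proof}

\subsection{Upper bound on the degree of the cofactor}
Every prime beyond $d+1$ imposes a condition on a factor of degree $d$. Below, $\{t\}$ is the fractional part of $t$.

\begin{lem}\label{lem:shifted}
If $A_n$ has a factor of degree $d$, then for every prime $p>d+1$ we have
\[
\Bigl\{\frac{n-1}{p-1}\Bigr\}\geq\frac{d}{p-1}.
\]
\end{lem}
\begin{proof}
Let $g$ be the factor, and let $k-1$ be the remainder of $n-1$ on division by $p-1$. Then $j^n\equiv j^k \pmod p$ for all $j$, so \eqref{eq:F} gives
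\[
A_n(x)\equiv(1-x)^{n-k}A_k(x)\pmod p.
\]
By Lemma~\ref{lem:height}, $p$ does not divide $g(1)$. Hence $g$ divides $A_k$ modulo $p$, and $d\leq k-1$.
\end{proof}

For $p$ only slightly larger than $d$, the fractional part in this lemma has to be close to $1$. We show that this happens too rarely. Fix $0<\varepsilon<\frac13$ and put
\[
L:=\exp\bigl((\log n)^{2/3+\varepsilon}\bigr)=n^{o(1)}.
\]

\begin{prop}\label{prop:medium}
For all large $n$, the polynomial $A_n$ has no factor of degree $d$ with $L<d\leq\frac12(n-1)$.
\end{prop}
\begin{proof}
Suppose that there is such a factor. By \cite{BHP01}, for large $n$ the interval $[n-n^{0.525},n]$ contains a prime $p$. It exceeds $d+1$, and Lemma~\ref{lem:shifted} gives $d\leq n-p\leq n^{0.525}$.

Put $\eta=(\log d)^{-2}$ and $I=(d,d+\eta d]$, and let
\[
R:=\#\Bigl\{m\in I\cap\Z:\ \Bigl\{\frac{n-1}{m}\Bigr\}\geq1-\eta\Bigr\}.
\]
By Lemma~\ref{lem:shifted}, every $m\in I$ for which $m+1$ is prime is counted by $R$. The prime number theorem with its classical error term therefore gives
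\[
R\gg \frac{d}{(\log d)^3}.
\]

On the other hand, let $K=\lceil(\log d)^2\rceil$. The Erd\H{o}s--Tur\'an inequality gives
\[
R\ll \eta^2d+\frac{\eta d}{K}+\sum_{h=1}^K\frac1h\,\biggl|\sum_{m\in I}e\Bigl(\frac{h(n-1)}{m}\Bigr)\biggr|.
\]
The numbers $X=h(n-1)$ satisfy $d^{3/2}\leq X\leq n^2$. Since $d>L$, we have
\[
\frac{(\log d)^3}{(\log X)^2}\geq\tfrac14(\log n)^{3\varepsilon}\geq\tfrac14(\log d)^{3\varepsilon}.
\]
By Lemma~\ref{lem:expsum}, each inner sum is thus $O_\varepsilon(d/(\log d)^5)$. Hence $R\ll_\varepsilon d/(\log d)^4$, which contradicts the lower bound for large $n$.
\end{proof}

\begin{cor}\label{cor:giant}
For all large $n$ we have $A_n=G_nH_n$ with monic $G_n,H_n\in\Z[x]$, where $G_n$ is irreducible and $\deg H_n\leq L$.
\end{cor}
\begin{proof}
Suppose that all irreducible factors have degree at most $\frac12(n-1)$. By Proposition~\ref{prop:medium} they then have degree at most $L$. Multiplying them one at a time, we reach a factor whose degree lies in $(L,2L]$, contrary to the same proposition. Hence there is an irreducible factor $G_n$ of degree greater than $\frac12(n-1)$. The proposition now bounds the degree of its cofactor.
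\end{proof}

\section{Zeros at the prime \texorpdfstring{$2$}{2}}\label{sec:two}
\subsection{Preliminaries}
From now on $v=v_2$, and $s(m)$ is the sum of the binary digits of $m$. Recall that $v(m!)=m-s(m)$, so that \eqref{eq:stirling} becomes
\begin{equation}\label{eq:stirling2}
v\bigl(k!\,S(n,k)\bigr)\geq k-s(n).
\end{equation}
We call a zero $\alpha\in\C_2$ of $A_n$ \emph{outer} if $v(1+\alpha)<1$, and \emph{inner} if $v(1+\alpha)>1$. For a complex zero $\alpha$ of $A_n$, the number $\frac12(1+\alpha)$ is an algebraic integer precisely when the minimal polynomial of $\alpha$ has no outer zero.

The substitution $x=-e^{2w}$ turns $x/(1-x)$ into $-\frac12(1+\tanh w)$. Hence
\begin{equation}\label{eq:tanh}
F_n(-e^{2w})=-2^{-n-1}\tanh^{(n)}(w),\qquad
\tanh w=\sum_{k\geq2\text{ even}}\frac{2^k(2^k-1)B_k}{k!}\,w^{k-1}.
\end{equation}
Here $B_k$ is the $k$th Bernoulli number, and $v(B_k)=-1$ by the von Staudt--Clausen theorem.

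\begin{lem}\label{lem:dichotomy}
Every zero of $A_n$ in $\C_2$ is outer or inner. If $n$ is not a power of $2$, there is an outer zero.
\end{lem}
\begin{proof}
Put $t=\tanh w$. Since $t'=1-t^2$, we have $t^{(n)}/n!=P(t)$ for a polynomial $P\in\Q[T]$ of degree $n+1$ with leading coefficient $\pm1$. By \eqref{eq:tanh}, its zeros are $1$, $-1$ and the numbers $T=(\alpha+1)/(\alpha-1)$, where $\alpha$ runs over the zeros of $A_n$.

For even $k$, the coefficient of $w^{k-1}$ in $t$ has valuation $s(k)-1$. Hence $t\in w+w^2\Z_2[[w]]$, so that $\Z_2[[t]]=\Z_2[[w]]$ and $P\in\Z_2[T]$. Moreover,
\[
wt\equiv\sum_{j\geq1}w^{2^j}\pmod2.
\]
Squaring gives $(wt)^2\equiv wt+w^2$, that is, $w\equiv t/(1+t^2)$. Let $2^a\leq n<2^{a+1}$. As $\binom{2^j-1}{n}$ is odd for $j>a$, we find
\[
P(t)\equiv\sum_{j>a}w^{2^j-1-n}\equiv w^{-n-1}(wt)^{2^a}\equiv t^{2^{a+1}-n-1}(1+t^2)^{n+1-2^a}\pmod 2.
\]
Thus $2(n+1-2^a)$ zeros of $P$, among them $\pm1$, satisfy $v(T-1)>0$, and the others satisfy $v(T)>0$.

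We have $T-1=2/(\alpha-1)$. In the first case $v(\alpha-1)<1$, so $\alpha$ is outer. In the second case $v(\alpha-1)=1$ and $v(\alpha+1)>1$, so $\alpha$ is inner. The number of outer zeros is $2(n-2^a)$.
\end{proof}

\subsection{The case of an outer zero}
Define integers $c_j$ by $(2m+1)^n=\sum_{j=0}^nc_j\binom mj$, and put
\[
U(Y):=\sum_{j=0}^n4^{-j}c_j\,Y^j,\qquad V(Y):=\sum_{k=1}^n2^{n-2k}\,k!\,S(n,k)\,Y^k.
\]
Applying \eqref{eq:binom} separately to the odd and the even terms of \eqref{eq:F}, we obtain the identity of rational functions
\begin{equation}\label{eq:split}
(1-x^2)F_n(x)=x\,U(Y)+V(Y),\qquad Y=\frac{4x^2}{1-x^2}.
\end{equation}
The main term $U$ can be factored completely over $\Q_2$.

\begin{lem}\label{lem:B}
Write $n=2^{a_1}+\dots+2^{a_\ell}$ with $a_1<\dots<a_\ell$. Then $U(0)=1$, and $U$ is a constant multiple of a product of monic Eisenstein polynomials in $\Z_2[Y]$ of degrees $2^{a_1},\dots,2^{a_\ell}$.
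\end{lem}
\begin{proof}
By the binomial theorem,
\begin{equation}\label{eq:cj}
c_j=\sum_{i=j}^n\binom ni2^i\,j!\,S(i,j).
\end{equation}
In particular $c_0=1$. From \eqref{eq:stirling2} and $v\bigl(\binom ni\bigr)=s(i)+s(n-i)-s(n)$ we get
\begin{equation}\label{eq:cjbound}
v(4^{-j}c_j)\geq\min_{j\leq i\leq n}\bigl(s(n-i)+i-j\bigr)-s(n)\geq s(n-j)-s(n),
\end{equation}
where the last step uses $s(n-j)\leq s(n-i)+s(i-j)$. Equation \eqref{eq:cj} also shows that $c_j/(2^jj!)\equiv\binom nj\pmod2$. Therefore $v(4^{-j}c_j)=-s(j)$ whenever $\binom nj$ is odd.

Put $j_i=2^{a_1}+\dots+2^{a_i}$ for $0\leq i\leq\ell$. Then $\binom n{j_i}$ is odd, so the coefficient of $Y^{j_i}$ in $U$ has valuation $-i$. For $j_i<j<j_{i+1}$ we have
\[
s(n-j)=s(n-j_{i+1})+s(j_{i+1}-j)\geq\ell-i,
\]
so by \eqref{eq:cjbound} the coefficient of $Y^j$ has valuation at least $-i$. Hence the Newton polygon of $U$ has the vertices $(j_i,-i)$. Its $i$th side gives a monic divisor over $\Q_2$ of degree $2^{a_i}$, all of whose zeros have valuation $2^{-a_i}$. This divisor is Eisenstein.
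\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $g$ be the minimal polynomial of $\alpha$. It is a factor of $A_n$. The only possible rational zero of $A_n$ is $-1$, so $d\geq2$.

Suppose that $n>x_0:=6d^2\log_2(2d)$. The function $x/\log_2x$ increases for $x\geq3$, and $x_0\leq(2d)^{2d}$. It follows that
\begin{equation}\label{eq:nlarge}
n>3d\log_2n.
\end{equation}

By hypothesis, $g$ has an outer zero $\beta\in\C_2$. Write
\[
v(1-\beta)=v(1+\beta)=1-\tfrac12\delta\qquad(\delta>0).
\]
The ramification index of $\Q_2(\beta)$ is at most $d$, so $\delta\geq2/d$. The number $y=4\beta^2/(1-\beta^2)$ has valuation $\delta$. By \eqref{eq:stirling2}, the coefficient of $Y^k$ in $V$ has valuation at least $n-k-s(n)$. Since $\beta$ is a unit, \eqref{eq:split} gives
\begin{equation}\label{eq:small}
v(U(y))=v(V(y))\geq n\min(\delta,1)-s(n).
\end{equation}
The right-hand side is at least $2n/d-s(n)$, which is positive by \eqref{eq:nlarge}.

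We first show that $y$ is very close to a zero of $U$. Write $U(y)=\prod_z(1-y/z)$, where $z$ runs over the zeros of $U$. The terms with $v(z)\neq\delta$ have valuation at most $0$. By \eqref{eq:small}, some zero $z$ therefore has valuation $\delta$. By Lemma~\ref{lem:B}, it follows that $\delta=2^{-a}$ for some $a\geq0$, and that the zeros of valuation $\delta$ are those of an Eisenstein polynomial $E$ of degree $2^a$. Discarding the other terms and using $v(E(0))=1$, we obtain
\[
v(E(y))\geq1+2^{-a}n-s(n).
\]
Choose a zero $z_0$ of $E$ for which $v(y-z_0)$ is maximal. Every other zero $z$ of $E$ satisfies $v(y-z)\leq v(z_0-z)$, and hence
\[
v(E(y))\leq v(y-z_0)+v(E'(z_0)).
\]
The non-zero monomials in $E'(z_0)$ have distinct valuations modulo $\Z$. Thus $v(E'(z_0))$ is at most the valuation of the leading one, $2^az_0^{2^a-1}$, which is less than $a+1$. We conclude that
\begin{equation}\label{eq:close}
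v(y-z_0)>M:=2^{-a}n-s(n)-a.
\end{equation}

Next we count conjugates. As $v(1-\beta)=1-2^{-a-1}$, the number $\beta$ has at least $2^{a+1}$ conjugates over $\Q_2$. In particular $2^{a+1}\leq d$. Each conjugate satisfies \eqref{eq:close} for some zero of $E$, and we assign one such zero to it. Since $E$ has only $2^a$ zeros, there are at least $2^a$ unordered pairs $\{\beta',\beta''\}$ of distinct conjugates with the same assigned zero. For such a pair, the corresponding values $y',y''$ satisfy $v(y'-y'')>M$. Now
\[
\beta'^2-\beta''^2=\tfrac14(1-\beta'^2)(1-\beta''^2)\,(y'-y''),
\]
and the coefficient of $y'-y''$ has valuation $2-2\delta\geq0$. Hence $v(\beta'^2-\beta''^2)>M$.

Finally, let $\alpha_1,\dots,\alpha_d$ be the zeros of $g$ and consider the rational integer
\[
\Delta:=\prod_{i<j}(\alpha_i^2-\alpha_j^2)^2.
\]
It is positive, because the complex zeros of $g$ are distinct negative numbers. Evaluating it in $\C_2$, where all its terms are integral, gives
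\[
v(\Delta)\geq2^{a+1}M=2n-2^{a+1}\bigl(s(n)+a\bigr)\geq2n-2d\log_2n.
\]
Here we used $s(n)\leq\log_2n+1$ and $a+1\leq\log_2d\leq\log_2n$. Over $\C$ we have $|\alpha_i^2-\alpha_j^2|\leq(1+|\alpha_i|)^2(1+|\alpha_j|)^2$. By \eqref{eq:g1} and Lemma~\ref{lem:height},
\[
\log_2\Delta\leq4(d-1)\log_2g(1)\leq8d^2\log_2(2d).
\]
Since $v(\Delta)\leq\log_2\Delta$, we arrive at
\[
n\leq d\log_2n+4d^2\log_2(2d)<\tfrac13n+\tfrac23n,
\]
a contradiction.
\end{proof}

\subsection{The case of inner zeros only}
Near $-1$ the term $V$ in \eqref{eq:split} is no longer negligible. Here we use the Taylor series
\[
\Phi(w):=F_n(-e^{2w})=\sum_{j\geq0}\varphi_jw^j
\]
instead. By \eqref{eq:tanh}, we have $\varphi_j=0$ if $n+1+j$ is odd, and otherwise
\begin{equation}\label{eq:phi}
\varphi_j=(1-2^{n+1+j})\,\frac{B_{n+1+j}}{n+1+j}\cdot\frac{2^j}{j!},\qquad v(\varphi_j)=s(j)-1-v(n+1+j).
\end{equation}
The series $\Phi(w)$ and $e^{2w}$ both converge for $v(w)>0$. The formal identity
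\[
(1+e^{2w})^{n+1}\Phi(w)=-e^{2w}A_n(-e^{2w})
\]
therefore holds on that disc. Every inner zero $\alpha$ can be written uniquely as $-e^{2w}$ with $v(w)>0$. Then $\Phi(w)=0$ and $v(1+\alpha)=1+v(w)$.

\begin{prop}\label{prop:inner}
Let $1\leq r\leq n$ and $b=v(n+r)$, and assume $b\geq1$ and $r\leq2^b$. Let $g$ be a factor of $A_n$ with $g(-1)\neq0$, all of whose zeros in $\C_2$ are inner. If its degree $d$ satisfies
\begin{equation}\label{eq:dsmall}
d<\frac{2^b}{r\log_2(4n)},
\end{equation}
then $b\leq2r\log_2(2r)$.
\end{prop}
\begin{proof}
The zeros of $g$ give $d$ distinct non-zero zeros $w$ of $\Phi$. Each satisfies $v(w)\geq1/d$, since $v(w)=v(1+\alpha)-1$ is a positive rational number with denominator at most $d$.

We compare all coefficients of $\Phi$ with $\varphi_{r-1}$, which is non-zero as $n+r$ is even. Since $s(r-1)\leq\log_2r$, equation \eqref{eq:phi} gives
\begin{equation}\label{eq:compare}
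v(\varphi_{r-1+t})-v(\varphi_{r-1})\geq b-\log_2r-v(n+r+t)\qquad(t\geq1-r).
\end{equation}
If $0<t<2^b/r$, then $v(n+r+t)=v(t)<b-\log_2r$, so the right-hand side is positive. If $t\geq2^b/r$, it is at least $-\log_2(n+r+t)$. The quotient $\log_2(n+r+t)/t$ decreases in $t$, and $2^b/r\leq n+r\leq2n$. For these $t$, the assumption \eqref{eq:dsmall} thus yields
\[
\frac{\log_2(n+r+t)}{t}\leq\frac{r\log_2(4n)}{2^b}<\frac1d.
\]
In both cases we obtain
\begin{equation}\label{eq:dominant}
v(\varphi_{r-1+t})+\frac td>v(\varphi_{r-1})\qquad(t>0).
\end{equation}
By Strassman's theorem, \eqref{eq:dominant} implies that $\Phi$ has at most $r-1$ zeros in the disc $v(w)\geq1/d$. Hence $d\leq r-1$.

The valuations of our $d$ zeros $w$ add up to $v(g(-1))-d$. By \eqref{eq:g1} and Lemma~\ref{lem:height}, we have $0<|g(-1)|\leq g(1)\leq(2d)^{2d}$. So one of these zeros satisfies
\[
v(w)\leq2\log_2(2d)\leq2\log_2(2r).
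\]
By \eqref{eq:dominant}, all terms of $\Phi(w)$ beyond $\varphi_{r-1}w^{r-1}$ have strictly larger valuation than this term. As $\Phi(w)=0$, there is a $t$ with $1-r\leq t<0$ and
\[
v(\varphi_{r-1+t})-v(\varphi_{r-1})\leq|t|\,v(w).
\]
Here $|t|<r\leq2^b$, so $v(n+r+t)=v(t)\leq\log_2r$. Now \eqref{eq:compare} gives
\[
b\leq2\log_2r+2(r-1)\log_2(2r)\leq2r\log_2(2r).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1}, \ref{thm:3} and \ref{thm:4}}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
Parts (i) and (ii) are Corollary~\ref{cor:giant}. Every zero of $H_n$ has degree at most $L$, and $6L^2\log_2(2L)<n$ for large $n$. Hence (iii) follows from Theorem~\ref{thm:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Increasing $b$ if necessary, we may assume that $b=v(n+r)$. We have $r<b$ and $n+r\geq2^b>2r$, so $r\leq\min(n,2^b)$.

Apply Theorem~\ref{thm:1} with $\varepsilon/2$ in place of $\varepsilon$. If $A_n^*$ is reducible, then $g=A_n^*/G_n$ is a factor of $A_n$ which divides $H_n$. The zeros of $A_n$ are simple, and by \eqref{eq:phi} the number $-1$ is one of them exactly when $n$ is even. Hence $g(-1)\neq0$. By Theorem~\ref{thm:1}(iii) and Lemma~\ref{lem:dichotomy}, all zeros of $g$ are inner. For large $n$ we also have
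\[
\deg g\leq\exp\bigl((\log n)^{2/3+\varepsilon/2}\bigr)<\frac{2^b}{b\log_2(4n)}\leq\frac{2^b}{r\log_2(4n)}.
\]
Proposition~\ref{prop:inner} now gives $b\leq2r\log_2(2r)$, contrary to the hypothesis.

For the three families in the statement, note that $v(2^a)=v(10^a)=a$ and $v(a!)\sim a$, while $\log n\ll a\log a$. The hypothesis therefore holds for large $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
For $n\geq2$, let $\xi_n$ be the smallest real zero of $A_n$. Rolle's theorem, applied to $F_n$ on $(-\infty,\xi_n]$, shows that $\xi_{n+1}<\xi_n$. The formula for the sum of the zeros gives $|\xi_n|\geq(2^n-n-1)/(n-1)$. On the other hand, by \eqref{eq:g1} and Lemma~\ref{lem:height}, the zeros of $H_n$ have absolute value at most $(2L)^{2L}=e^{o(n)}$. Hence, for large $n$, the smallest zero of $G_n$ is $\xi_n$.

Suppose that $G_m$ and $A_n$ have a common zero. Then $G_m$ divides $A_n$, so $n>\deg G_m>\frac12(m-1)$, and $n$ is large as well. As $m$ is not a power of $2$, Lemma~\ref{lem:dichotomy} provides an outer zero of $A_m$. By Theorem~\ref{thm:1}(iii), neither $H_m$ nor $H_n$ has an outer zero. So this zero belongs to $G_m$, and $G_m$ does not divide $H_n$. It follows that $G_m=G_n$. Hence $\xi_m=\xi_n$, and $m=n$.
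\end{proof}

\begin{remark}
For large $n$, the conjecture is now reduced to one assertion: $A_n^*$ has no factor of degree at most $\exp((\log n)^{2/3+\varepsilon})$ whose zeros are all inner. We have proved this only for the indices in Theorem~\ref{thm:3}. The approximate symmetry $\alpha\mapsto-\alpha$ is not available for an inner zero, because $-\alpha$ then lies too close to the pole of $F_n$ at $1$.
\end{remark}

\begin{thebibliography}{BHP01}
\small
\bibitem[BHP01]{BHP01}
R.~C. Baker, G.~Harman and J.~Pintz.
\newblock {\em The difference between consecutive primes, II}.
\newblock Proc.\ London Math.\ Soc.\ (3) \textbf{83}: 532--562, 2001.

\bibitem[Col82]{Col82}
Robert~F. Coleman.
\newblock {\em Dilogarithms, regulators and $p$-adic $L$-functions}.
\newblock Invent.\ Math.\ \textbf{69}: 171--208, 1982.

\bibitem[Col87]{Col87}
Robert~F. Coleman.
\newblock {\em On the Galois groups of the exponential Taylor polynomials}.
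\newblock Enseign.\ Math.\ (2) \textbf{33}: 183--189, 1987.

\bibitem[Fro10]{Fro10}
Georg Frobenius.
\newblock {\em \"Uber die Bernoullischen Zahlen und die Eulerschen Polynome}.
\newblock Sitzungsber.\ Preuss.\ Akad.\ Wiss.: 809--847, 1910.

\bibitem[GK91]{GK91}
S.~W. Graham and G.~Kolesnik.
\newblock {\em Van der Corput's method of exponential sums}.
\newblock London Math.\ Soc.\ Lecture Note Ser.\ \textbf{126}, Cambridge University Press, 1991.

\bibitem[GR96]{GR96}
Andrew Granville and Olivier Ramar\'e.
\newblock {\em Explicit bounds on exponential sums and the scarcity of squarefree binomial coefficients}.
\newblock Mathematika \textbf{43}: 73--107, 1996.

\bibitem[Hei84]{Hei84}
A.~J.~J. Heidrich.
\newblock {\em On the factorization of Eulerian polynomials}.
\newblock J.~Number Theory \textbf{18}: 157--168, 1984.

\bibitem[IK04]{IK04}
Henryk Iwaniec and Emmanuel Kowalski.
\newblock {\em Analytic number theory}.
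\newblock Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ \textbf{53}, American Mathematical Society, 2004.

\bibitem[Mel25]{Mel25}
Paul Melotti.
\newblock {\em Distribution of the roots of Eulerian polynomials}.
\newblock arXiv:2507.15908, 2025.
\end{thebibliography}
\end{document}
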